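\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sign}{\mathrm{sign}}

\title{Multicalibrated Partitions and Local Hardcore Sets\\ with Nearly Optimal Oracle Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casacuberta, Dwork, and Vadhan (2024) used multicalibration to partition the domain of any Boolean function so that every large piece contains a hardcore distribution (IHCL++). The main cost of the partition is the number of distinguishers needed to compute it. For multicalibration with error $\eps$, known arguments give a cost that is cubic or worse in $1/\eps$, whereas multiaccuracy has quadratic cost.

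We close this gap up to logarithmic factors. We show that $\tilde O(\log(1/\gamma)/\eps^2)$ distinguishers suffice for a partition that is multicalibrated on every piece of mass at least $\gamma$. The partition is randomized. It can be made deterministic with no further distinguishers, at a cost in ordinary gates proportional to the logarithm of the size of the class. From it we obtain versions of IHCL++ and of the local Dense Model Theorem whose errors do not grow on unbalanced pieces. By a separate argument, we prove IHCL++ with a deterministic partition into just \emph{two} pieces, $O(1/\eps^2)$ distinguishers, and no size threshold.
\end{abstract}

\section{Introduction}

This paper determines, up to logarithmic factors, how many distinguishers are needed to compute a multicalibrated partition, and uses the answer to strengthen the local Hardcore Lemma of \cite{CDV24}. We first recall that result and what is known about its cost.

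\subsection{Multicalibration and the Hardcore Lemma}

Fix a distribution $\D$ on a finite domain $\X$, a function $g:\X\to[0,1]$, and a class $\F$ of distinguishers $f:\X\to[0,1]$. The Regularity Lemma of Trevisan, Tulsiani, and Vadhan \cite{TTV09} gives a function $h$, computed with $O(1/\eps^2)$ oracle gates from $\F$, such that $|\E[f\cdot(g-h)]|\le\eps$ for all $f\in\F$. In algorithmic fairness this property is called \emph{multiaccuracy}.

\emph{Multicalibration} \cite{HKRR18,GKR22} asks for more. For a piece $P$ of a partition, write $\eta_P$ for its mass, $v_P$ for the mean of $g$ on it, and $b_P=\min\{v_P,1-v_P\}$ for its \emph{balance}. The partition is \emph{$(\F,\eps,\gamma)$-multicalibrated} (MC) if
\begin{equation}\label{eq:mc}
\big|\E_{x\sim\D|_P}[f(x)(g(x)-v_P)]\big|\le\eps
\qquad\text{for all $f\in\F$ and all $P$ with $\eta_P\ge\gamma$.}
\end{equation}
Casacuberta, Dwork, and Vadhan derived from such partitions a local form of the Hardcore Lemma \cite{Imp95,Hol05} that needs no hardness assumption.

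\begin{theorem}[IHCL++ \cite{CDV24}, informally stated]\label{thm:old}
For every Boolean $g$ there is a low-complexity partition with $O(1/\eps)$ pieces such that each piece $P$ with $\eta_P\ge\gamma$ contains a distribution of density $2b_P$ on which no $f\in\F$ predicts $g$ with probability above $\frac12+\frac{\eps}{2b_P(1-b_P)}$.
\end{theorem}

They obtained a local Dense Model Theorem (DMT++) in the same way.

\subsection{The cost of the partition}

The key parameter is the number $q$ of oracle gates in the circuit that computes the partition, since $q$ multiplies the circuit size of the distinguishers. The bound stated in \cite{CDV24} is $q=O(1/\eps^2)$. Later work observed that known multicalibration algorithms do not deliver this bound \cite{CGKR25,DT25}.

The standard boosting argument lowers the squared error by about $\eps^2\gamma$ per gate, and so gives $q=O(1/(\eps^2\gamma))$. As there are about $1/\eps$ pieces, one needs $\gamma=O(\eps)$ for the large pieces to be sure to cover most of the domain. The bound is then cubic at best. Dwork and Tankala \cite{DT25} record $O(1/\eps^4)$ for covering all but an $\eps$ fraction. Hu and Vadhan \cite{HV25} get a quadratic overhead when the errors of a single distinguisher are summed over the pieces. Allowing each piece its own distinguisher, as \eqref{eq:mc} does, costs another factor of $1/\eps$.

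The exponent $3$ also appears in recent work on \emph{learning} randomized multicalibrated predictors. Casacuberta et al.\ \cite{CGK26} use $O(1/\eps^3)$ conditional multiaccuracy calls for swap multicalibration, the average-case form of \eqref{eq:mc}, and show that this is tight for their algorithm. Okoroafor \cite{Oko26} shows that the sample complexity of swap multicalibration is cubic. Other works avoid the cost by using weaker notions \cite{CGKR25,HV25,DT25} or convex duality \cite{GPT26}. These yield global hardcore and pseudoentropy theorems rather than a guarantee on each piece.

\subsection{Our contributions}

\textbf{The Multicalibration Theorem.} Our main result is that the right exponent for oracle gates is $2$. Here $\tilde O$ hides powers of $\log(1/\eps)$.

\begin{theorem}[Informal version of Theorem~\ref{thm:mc}]\label{thm:imc}
Every $g$ has an $(\F,\eps,\gamma)$-MC partition with $O(1/\eps)$ pieces and $q=\tilde O(\log(1/\gamma)/\eps^2)$.
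\end{theorem}

The circuit computing this partition uses random coins. It can be made deterministic with the same $q$ if its number of ordinary gates may depend linearly on $\log|\F|$.

\medskip\noindent
\textbf{IHCL++ with two pieces.} For the conclusion of Theorem~\ref{thm:old} alone, we need neither coins nor logarithmic factors, and $\F$ is unrestricted.

\begin{theorem}[Informal version of Theorem~\ref{thm:two}]\label{thm:itwo}
Theorem~\ref{thm:old} holds with a deterministic partition into at most two pieces, with $q=O(1/\eps^2)$, and with the conclusion valid on every piece, whatever its mass.
\end{theorem}

\noindent
\textbf{IHCL++ and DMT++ on unbalanced pieces.} The errors in \cite{CDV24} are of order $\eps/b_P$, so they say nothing once $b_P\ll\eps$. We remove this loss at logarithmic cost.

\begin{theorem}[Informal version of Theorem~\ref{thm:rel}]\label{thm:irel}
Every Boolean $g$ has a partition with $q=\tilde O(\log^2(1/\delta)/\eps^2)$ in which two pieces determine $g$ up to total error $\delta$, and every other piece $P$ contains a distribution of density $2b_P$ on which the prediction advantage is at most $\eps$.
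\end{theorem}

Proposition~\ref{prop:lb} shows that $\Omega(1/\eps^2)$ distinguishers are necessary. Table~\ref{tab} compares the results. Like \cite{CDV24}, we study the cost of \emph{evaluating} a partition. We claim no bound on the cost of learning one.

\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & Pieces & Oracle gates & Pieces covered & Advantage\\\hline
\cite{CDV24} with boosting & $O(1/\eps)$ & $O(1/(\eps^2\gamma))$ & mass $\ge\gamma$ & $O(\eps/b_P)$\\
Theorem~\ref{thm:imc} & $O(1/\eps)$ & $\tilde O(\log(1/\gamma)/\eps^2)$ & mass $\ge\gamma$ & $O(\eps/b_P)$\\
Theorem~\ref{thm:itwo} & $2$ & $O(1/\eps^2)$ & all & $O(\eps/b_P)$\\
Theorem~\ref{thm:irel} & $O(\log(1/\delta)/\eps)$ & $\tilde O(\log^2(1/\delta)/\eps^2)$ & all but two & $\eps$
\end{tabular}
\caption{Versions of IHCL++. The hardcore density is $2b_P$ in every row. Theorems~\ref{thm:imc} and~\ref{thm:irel} use either coins or ordinary gates depending on $\log|\F|$.}\label{tab}
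\end{table}

\subsection{Proof techniques}

Boosting has cubic cost because a round spends one gate on each of $1/\eps$ level sets and gains only $\eps^2$. Wider level sets would make rounds cheaper. However, a distinguisher for a wide level set may only rediscover the information lost by widening it.

We argue by contradiction, assuming that no small circuit finds multicalibrated pieces of noticeable total mass. By induction on a scale $\sigma$, we show that the residual $g-p$ of any simple predictor $p$ has correlation $\sigma$ with a test that uses $\tilde O(\sigma/\eps^2)$ new gates. At $\sigma=1$ this is impossible.

The difficulty is to double the correlation while only doubling the cost. We first call the induction hypothesis many times to build an expensive function $h$ that indicates the sign of $g-p$. We then use $h$ as a substitute label to reweight the level sets of $p$. Distinguishers for the reweighted sets drive a short walk, whose position is the new test. The function $h$ affects \emph{which} distinguishers are chosen, but it is not needed to \emph{evaluate} the walk. Its gates can therefore be discarded.

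The ingredients have precedents in boosting: the squared-error potential \cite{TTV09,HKRR18}, reweighting by labels \cite{Imp95,KS03}, walks driven by weak hypotheses \cite{LS05}, and exponential potentials \cite{FS97}. To our knowledge, the induction on scales with a discarded auxiliary predictor is new.

\subsection{Organization of the paper}

Section~\ref{sec:pre} fixes notation. Sections~\ref{sec:mc}, \ref{sec:hc}, and~\ref{sec:dmt} prove Theorems~\ref{thm:imc}, \ref{thm:itwo}, and~\ref{thm:irel}. Section~\ref{sec:con} lists open problems, and Appendix~\ref{app} removes the coins.

\section{Notation and Preliminaries}\label{sec:pre}

Throughout, $\X\subseteq\{0,1\}^n$ and $\eps,\gamma,\delta\in(0,1/2)$. Logarithms are in base $2$, and $\E$ is over $x\sim\D$ unless indicated.

We assume that $\F$ is Boolean. This costs only constant factors in $\eps$, because a $[0,1]$-valued $f$ is within $\eps$ of an average of $O(1/\eps)$ thresholds $\one[f\ge\theta]$, each computable with one oracle gate and a comparison. Let $\F^\pm$ consist of the constants $\pm1$ and the functions $\pm(2f-1)$ for $f\in\F$. Every $f\in\F$ is the average of two members of $\F^\pm$.

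\begin{definition}[Complexity of a partition]
A partition has \emph{complexity $(t,q)$} if the index of the piece containing $x$ is computed by a circuit of size $t$ with $q$ oracle gates, each instantiated by a fixed member of $\F$. The partition is \emph{randomized} if the circuit also reads uniform coins, which the distinguishers do not see.
\end{definition}

A piece $P$ has weight function $\mu_P(x)=\Pr[x\text{ is placed in }P]$. Its mass is $\eta_P=\E[\mu_P]$, and $\D|_P=\mu_P\D/\eta_P$. For deterministic partitions these have their usual meaning.

A distribution $\Ha$ is \emph{$\beta$-dense} in $\D$ if $\beta\Ha\le\D$ pointwise. A Boolean $g$ is \emph{$(\F,1/2-\alpha)$-hard} on $\Ha$ if $\Pr_\Ha[f=g]\le1/2+\alpha$ for all $f\in\F$. Two distributions are \emph{$(\F,\eps)$-indistinguishable} if the expectations of each $f\in\F$ under them differ by at most $\eps$. For Boolean $g$, let $\D_P^0$ and $\D_P^1$ be $\D|_P$ conditioned on $g=0$ and on $g=1$. The next lemma follows by expanding the expectations.

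\begin{lemma}[\cite{CDV24}]\label{lem:id}
Let $g$ be Boolean with $0<v_P<1$, and let $d_f=\E_{\D^1_P}[f]-\E_{\D^0_P}[f]$. Then $\E_{\D|_P}[f(g-v_P)]=v_P(1-v_P)d_f$. The distribution $\Ha_P=(\D_P^0+\D_P^1)/2$ is $2b_P$-dense in $\D|_P$, and $\Pr_{\Ha_P}[f=g]=(1+d_f)/2$.
\end{lemma}

\section{The Multicalibration Theorem}\label{sec:mc}

\begin{theorem}\label{thm:mc}
For all $\D$, $\F$, $g:\X\to[0,1]$, $\eps$, and $\gamma$, there is a randomized $(\F,\eps,\gamma)$-MC partition with $O(1/\eps)$ pieces and complexity $(t,q)$, where
\[
q=O\!\left(\frac{\log^8(1/\eps)\,\log(1/(\eps\gamma))}{\eps^2}\right),
\qquad t=q\cdot O(n+\poly(1/\eps)).
\]
There is also a deterministic such partition with the same bound on $q$ and with $t=\poly(n,1/\eps,1/\gamma)\cdot\log(2|\F|)$.
\end{theorem}

\subsection{Reduction to finding some regular mass}

Let $J$ be the least positive integer with $2^{-J}\le\eps/(12(J+1))$. Set
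\[
L=J+1,\quad \kappa=\frac1{12L},\quad \sigma_j=2^{j-J},\quad C=32L^24^J,\quad K=14L^2,\quad B_j=7(J-j)KC+2 .
\]
Then $L=O(\log(1/\eps))$, $2^J=O(L/\eps)$, $\sigma_0\le\eps\kappa$, and $B_0=O(L^7/\eps^2)$.

\begin{definition}[Programs]
A \emph{program} is a sequence of functions on $\X$, called \emph{registers}. Each takes at most $16L^22^J+1$ values. Each is determined by at most three earlier registers and the value $f(x)$ of one $f\in\F^\pm$. The \emph{length} of a program is its number of registers.
\end{definition}

A register costs one oracle gate and a lookup table of size $\poly(1/\eps)$.

\begin{definition}[Regular weights]
A function $\mu:\X\to[0,1]$ is \emph{$(\eps,v)$-regular} if $\E[\mu f\,(g-v)]\le\eps\,\E[\mu]$ for all $f\in\F^\pm$. Given a program with a register $p:\X\to[0,1]$, a \emph{candidate} is a function $\mu:\X\to\{0\}\cup[1/3,1]$ determined by $p$ and at most three other registers.
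\end{definition}

\begin{proposition}\label{prop:mass}
For every $\D$ there are a program of length at most $B_0$, a register $p$, and a candidate $\mu$ such that $\E[\mu]\ge\kappa$ and $\mu\cdot\one[p=v]$ is $(\eps,v)$-regular for every $v$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mc} from Proposition~\ref{prop:mass}]
There is one piece for each $v\in\eps\Z\cap[0,1]$, and we fill the pieces in rounds. In each round, apply the proposition to the distribution of $x$ conditioned on being still unassigned.

Round $\mu$ down to $O(\log(1/\eps))$ bits, obtaining $\tilde\mu$ with $(1-\eps/2)\mu\le\tilde\mu\le\mu$. Each $\tilde\mu\cdot\one[p=v]$ is $(2\eps,v)$-regular. Using fresh coins, place an unassigned $x$ with probability $\tilde\mu(x)$ in the piece whose index is $p(x)$ rounded down to $\eps\Z$. Rounding the index adds at most $\eps$ to the error, and sums of $(3\eps,v)$-regular weights are $(3\eps,v)$-regular.

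Each round assigns at least a $\kappa/2$ fraction of the remaining mass. After $O(L\log(1/(\eps\gamma)))$ rounds at most $\eps\gamma$ remains, and we put it in an arbitrary piece. This gives the stated $q$ and $t$. The piece $P$ with index $v$ satisfies
\begin{equation}\label{eq:add}
|\E[\mu_Pf\,(g-v)]|\le3\eps\,\eta_P+\eps\gamma\qquad\text{for all }f\in\F^\pm .
\end{equation}
Appendix~\ref{app} gives a deterministic partition satisfying \eqref{eq:add} with $4\eps\gamma$ in place of $\eps\gamma$. In both cases the right side is at most $7\eps\eta_P$ when $\eta_P\ge\gamma$. Taking $f=1$ gives $|v_P-v|\le7\eps$, so \eqref{eq:mc} holds with error $14\eps$. Rescale $\eps$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mass}}

Assume for the rest of this section that the proposition fails for $\D$. We use this assumption only through the following claim. Given functions $f_v$, write $f_p$ for $x\mapsto f_{p(x)}(x)$.

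\begin{claim}\label{cl:test}
In a program of length at most $B_0$, let $\mu$ be a candidate for the register $p$ with $\E[\mu]\ge2\kappa$. Then there are $f_v\in\F^\pm$, one for each value $v$ of $p$, such that $\E[\mu f_p\,(g-p)]\ge\sigma_0$.
\end{claim}

\begin{proof}
Restricting $\mu$ to the level sets on which it is regular gives another candidate, which by assumption has mass below $\kappa$. The other level sets therefore carry mass above $\kappa$. On each of them let $f_v$ witness irregularity. On each regular level set let $f_v$ be the constant $\pm1$ that makes its contribution nonnegative. The total is at least $\eps\kappa\ge\sigma_0$.
\end{proof}

\begin{lemma}[Tests of linear cost]\label{lem:main}
Let $0\le j\le J$. Let $\Pi$ be a program of length at most $B_j$ with registers $p:\X\to\sigma_j\Z\cap[0,1]$ and $\one_W$, where $\D(W)\ge(j+1)/L$. Then $\Pi$ can be extended by at most $C\sigma_j$ registers so as to contain a register $\tau:\X\to\{\pm1\}$ with
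\[
\E[\one_W\,\tau\,(g-p)]\ge\sigma_j .
\]
\end{lemma}

The lemma yields the desired contradiction. Take $j=J$ and $W=\X$, so that $\sigma_J=1$. The choice $p\equiv0$ forces $g=1$ almost surely, and the choice $p\equiv1$ forces $g=0$ almost surely.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
For $j=0$, apply Claim~\ref{cl:test} to $\mu=\one_W$ and take $\tau=f_p$. Handling one level set at a time takes at most $1/\sigma_0+1\le C\sigma_0$ registers.

Now suppose that the lemma holds for some $j<J$ and fails for $j+1$, on the instance $\Pi,p,W$. Put
\[
\sigma=\sigma_j\le\tfrac12,\qquad c=C\sigma,\qquad R=K\sigma,\qquad r=\one_W\,(g-p).
\]
Call a register $z$ \emph{cheap} if it occurs in an extension of $\Pi$ by at most $c$ registers. For every cheap $z$ and every function $\psi$ with values in $[-1,1]$,
\begin{equation}\label{eq:F1}
\E[\psi(z)\,r]<2\sigma .
\end{equation}
Indeed, the maximizing $\psi$ can be taken $\pm1$-valued. Then $\psi(z)$ costs at most $c+1\le C\sigma_{j+1}$ registers, and we assumed that no such test exists.

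\medskip\noindent
\emph{Step 1: An auxiliary predictor.}
Call $p':\X\to\sigma\Z\cap[0,1]$ \emph{admissible} if $|p'-p|\le R$ everywhere and $p'=p$ outside $W$. Start with $p'=p$ and the program $\Pi$. An \emph{improvement} extends the current program by at most $3c$ registers to compute an admissible $p''$ with
\[
\E[(g-p'')^2]\le\E[(g-p')^2]-\sigma^2,
\]
and replaces $p'$ by $p''$. Make improvements until none is possible.

The squared error of an admissible function is within $2R$ of that of $p$, so there are at most $2R/\sigma^2=2K/\sigma$ improvements. The final program $\Pi'$ thus has length at most $B_{j+1}+6KC$. For the final $p'$, define
\[
h=\begin{cases}(p'-p)/R&\text{where }|p'-p|=R,\\0&\text{elsewhere.}\end{cases}
\]
This function takes values in $\{-1,0,1\}$ and vanishes outside $W$. It has two properties. The first is
\begin{equation}\label{eq:mass}
\E|h|>1/L=12\kappa .
\end{equation}
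Otherwise $W'=W\cap\{h=0\}$ has mass at least $(j+1)/L$. Appending $\one_{W'}$ to $\Pi'$ keeps the length at most $B_j$. The induction hypothesis for $p'$ and $W'$ then gives $\tau$ with $\E[\one_{W'}\tau(g-p')]\ge\sigma$. Let $p''$ be $p'+\sigma\tau\one_{W'}$ clipped to $[0,1]$. It is admissible, because $|p'-p|\le R-\sigma$ on $W'$. It costs at most $c+2$ registers and lowers the squared error by at least $2\sigma^2-\sigma^2$. This is an improvement, a contradiction.

The second property is that, for every cheap $z$ and every function $u=u(z)$ with values in $[0,1]$,
\begin{equation}\label{eq:F2}
\E[u\,h\,r]\ge R\,\E[u\,|h|]-\sigma .
\end{equation}
By convexity it suffices to treat Boolean $u$. Then $p''=p'-\sigma uh$ lies between $p$ and $p'$, so it is admissible. It costs at most $c+1$ registers on top of $\Pi'$. Since it is not an improvement,
\[
2\sigma\,\E[uh(g-p')]+\sigma^2\,\E[u|h|]>-\sigma^2 .
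\]
Hence $\E[uh(g-p')]\ge-\sigma$. Substituting $h(g-p')=hr-R|h|$ gives \eqref{eq:F2}.

\medskip\noindent
\emph{Step 2: A walk and its potential.}
Set
\[
\lambda=\frac1{8L2^j},\qquad N=\frac L\lambda,\qquad T=32L^24^j .
\]
For integers $z$ define
\[
\Theta(z)=\frac{\cosh(\lambda z)}{\cosh L},\qquad
\theta(z)=\frac{\Theta(z+1)-\Theta(z-1)}{2\lambda}.
\]
We have $\Theta(\pm N)=1$ and $\Theta(0)\le2^{1-L}\le\sigma$. For $|z|<N$ we have $0<\Theta(z)<1$, and $|\theta(z)|\le1$ because $|\Theta'|\le\lambda$ on $[-N,N]$. For $f=\pm1$,
\begin{equation}\label{eq:diff}
\Theta(z+f)-\Theta(z)=\lambda f\,\theta(z)+(\cosh\lambda-1)\,\Theta(z).
\end{equation}

We shall construct functions $z_0=0,z_1,\dots,z_T:\X\to\{-N,\dots,N\}$. With $A_i=\{|z_i|<N\}$, each step has the form
\[
z_{i+1}=z_i+\one_{A_i}f_p
\]
for some $f_v\in\F^\pm$ that depend on $i$. Since $p$ has at most $1/(2\sigma)+1\le1/\sigma$ values, a step costs at most $1/\sigma$ registers, one for each level set. These registers use only $p$ and the previous position of the walk. As $T/\sigma=c$, \emph{every $z_i$ is cheap}, however the $f_v$ are chosen.

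Define
\[
\Phi_i=\E\big[r\,\big(2\lambda z_i-h\,\Theta(z_i)\big)\big],\qquad
X_i=\E[\one_{A_i}\Theta(z_i)\,hr],\qquad Y_i=\E[\one_{A_i^c}\,hr].
\]
Then $\Phi_0\ge-\sigma$. Inequality \eqref{eq:F1} with $\psi(z)=z/N$ gives $\E[2\lambda z_ir]\le4L\sigma$, so
\[
\Phi_i\le4L\sigma-X_i-Y_i .
\]
Inequality \eqref{eq:F2} gives $X_i\ge-\sigma$ and $Y_i\ge R\,\E[\one_{A_i^c}|h|]-\sigma$. It follows that
\begin{equation}\label{eq:cap}
\Phi_i\le(4L+2)\sigma .
\end{equation}
If moreover $\Phi_i\ge-\sigma$, the same inequalities give
\begin{equation}\label{eq:self}
X_i\le(4L+2)\sigma,\qquad
\E[\one_{A_i^c}|h|]\le\frac{(4L+3)\sigma}{R}\le\frac1{2L}=6\kappa .
\end{equation}

\medskip\noindent
\emph{Step 3: Each step raises the potential.}
Suppose that $i<T$ and $\Phi_i\ge-\sigma$. Let
\[
\mu=\one_{W\cap A_i}\cdot\frac{2-h\,\theta(z_i)}3 .
\]
This function is determined by $p,p',\one_W,z_i$ and takes values in $\{0\}\cup[1/3,1]$. It is therefore a candidate for $p$, in a program of length at most $B_{j+1}+6KC+c\le B_0$. By \eqref{eq:mass} and \eqref{eq:self}, $\D(W\cap A_i)\ge6\kappa$, so $\E[\mu]\ge2\kappa$.

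Take the step given by the functions $f_v$ of Claim~\ref{cl:test}. Using \eqref{eq:diff}, \eqref{eq:self}, the bound $0\le\cosh\lambda-1\le\lambda^2$, and $\lambda\sigma=\sigma_0/(8L)$, we obtain
\begin{align*}
\Phi_{i+1}-\Phi_i&=3\lambda\,\E[\mu f_p(g-p)]-(\cosh\lambda-1)X_i\\
&\ge3\lambda\sigma_0-\lambda^2(4L+2)\sigma\ \ge\ 2\lambda\sigma_0 .
\end{align*}
In particular $\Phi_{i+1}\ge-\sigma$, so the construction continues for all $T$ steps. At the end,
\[
\Phi_T\ge-\sigma+2\lambda\sigma_0T=(8L-1)\sigma>(4L+2)\sigma,
\]
which contradicts \eqref{eq:cap}.
\end{proof}

\section{The Hardcore Lemma}\label{sec:hc}

\subsection{IHCL++ with two pieces}

\begin{theorem}\label{thm:two}
For all $\D$, $\F$, $g:\X\to\{0,1\}$, and $\eps$, there is a deterministic partition with at most two pieces and complexity
\[
q=O(1/\eps^2),\qquad t=O\big((n+\log^2(1/\eps))/\eps^2\big),
\]
such that every piece $P$ with $b_P>0$ contains a distribution that is $2b_P$-dense in $\D|_P$ and on which $g$ is $\big(\F,\frac12-\frac{\eps}{2b_P}\big)$-hard.
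\end{theorem}

\textbf{Interpretation.} One piece cannot suffice in general, as a balanced $g\in\F$ shows. The partition need not be multicalibrated: it only has to make each piece hard to predict beyond its majority value. The work lies in obtaining this on the smaller piece, relative to its own mass, without extra gates.

Let $y=2g-1$. For $P\subseteq\X$ and a sign $s$, define the \emph{defect}
\[
\Delta_s(P)=\min_\mu\ \max_{f\in\F^\pm}\E[\one_P\,\mu fy],
\]
where $\mu$ ranges over functions $\X\to[0,1]$ that equal $1$ on $P\cap\{y=-s\}$. The defect is subadditive over disjoint unions and is at most $\D(P)$. Using a constant $f$ and $sy\ge\mu sy$ on $P$, we also get
\begin{equation}\label{eq:bias}
s\,\E[\one_Py]\ge-\Delta_s(P).
\end{equation}

\begin{lemma}\label{lem:def}
If $\Delta_s(P)\le\eps\,\D(P)$ for some sign $s$, then $P$ satisfies the conclusion of Theorem~\ref{thm:two}.
\end{lemma}

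\begin{proof}
Work under $\D|_P$, with the optimal $\mu$. The set $\{y=-s\}$ has $\mu$-mass at least $b_P$. Constant tests show that the $\mu$-mass of $\{y=s\}$ differs from it by at most $\eps$. So $\E[\mu]\ge2b_P-\eps$. Raise $\mu$, keeping it at most $1$ and adding mass at most $\eps$, until $\E[\mu]\ge2b_P$. Now $\E[\mu fy]\le2\eps$ for all $f\in\F^\pm$. After normalization we have a $2b_P$-dense distribution on which all correlations are at most $\eps/b_P$.
\end{proof}

The next lemma is the argument of \cite{TTV09} with the weighted tests and hardcore measure of \cite{CGKR25}. We apply the tests separately on the two sides of the split, and we bound the number of steps by the advantage achieved.

\begin{lemma}\label{lem:split}
For $\xi\in(0,1)$, any set $S$ of positive mass has a split $S=S^+\sqcup S^-$ with $\Delta_s(S^s)\le\xi\,\D(S)$ for both signs $s$. Within $S$, the split is computed with at most $2(\alpha+3\xi)/\xi^2$ oracle gates, each accompanied by size $O(n+\log^2(2/\xi))$, where
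\[
\alpha=\big(\E[\one_{S^+}y]-\E[\one_{S^-}y]\big)/\D(S).
\]
\end{lemma}

\begin{proof}
Work under $\D|_S$, and let $\sign(0)=1$. Starting from $\phi=0$, consider the tests
\[
\psi=\phi,\qquad\psi=-\sign\phi,\qquad\psi=\one[\sign\phi=s]\,\frac f{1+|\phi|}\quad(s=\pm1,\ f\in\F^\pm).
\]
While some test has $\E[\psi(y-\phi)]>\xi$, replace $\phi$ by $\phi+\xi\psi$, clipped to $[-1,1]$ and rounded within that interval to precision $\xi^2/8$. Each step lowers $\E[(y-\phi)^2]$ by at least $\xi^2/2$.

At the end let $S^s=S\cap\{\sign\phi=s\}$. By the first two tests, the total decrease is
\[
2\E[y\phi]-\E[\phi^2]\le\E[\phi^2]+2\xi\le\E|\phi|+2\xi\le\alpha+3\xi ,
\]
which bounds the number of steps. The function $\mu=(1-y\phi)/(1+|\phi|)$ takes values in $[0,1]$, equals $1$ where $y\ne\sign\phi$, and satisfies $\mu y=(y-\phi)/(1+|\phi|)$. The remaining tests therefore bound the defects.
\end{proof}

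\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\xi=\eps/4$, and split $S_0=\X$ by Lemma~\ref{lem:split}. By symmetry between the labels, assume $\D(S_0^+)\ge1/2$. Write $S_{j+1}=S_j^-$ and $a_j=\D(S_j)$. For $j=1,2,\dots$ proceed as follows.
\begin{enumerate}
\item If $a_j\le\xi$, output the single piece $\X$.
\item Otherwise split $S_j$. If $a_{j+1}>a_j/2$, output $S_{j+1}$ and its complement.
\end{enumerate}
Let $S_I$ be the last set that is split. Then $a_I>\xi$ and $a_j\le a_{j-1}/2$ for $1\le j\le I$, so $I\le\log(1/\xi)$.

\emph{Hardness.} The set $\X\setminus S_{I+1}=\bigcup_{j\le I}S_j^+$ has mass at least $1/2$ and defect $\Delta_+$ at most $\xi\sum_{j\le I}a_j\le2\xi$. In the first case, $\Delta_+(\X)\le3\xi$. In the second, $\Delta_-(S_{I+1})\le\xi a_I\le2\xi a_{I+1}$. Lemma~\ref{lem:def} thus applies to every output piece.

\emph{Complexity.} Put $U_j=-\E[\one_{S_j}y]$. The advantage of split $j$ is $\alpha_j=(2U_{j+1}-U_j)/a_j$. Applying \eqref{eq:bias} to $S_j^+$ and to $S_j^-$ gives
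\[
U_{j+1}-U_j\ge-\xi a_j,\qquad U_{j+1}\ge-\xi a_j .
\]
Summing the first inequality over later splits, and using $U_{I+1}\le a_I$, gives $U_{j+1}\le a_I+\xi a_j$. Hence for $1\le j\le I$,
\[
\alpha_j\le\frac{2a_I}{a_j}+2\xi+\xi\,\frac{a_{j-1}}{a_j}.
\]
The ratios $a_{j-1}/a_j$ are at least $2$, so their sum is at most their product, which is $1/a_I<1/\xi$. Therefore $\sum_{j=0}^I\alpha_j\le1+4+2\xi I+1\le8$. The total number of oracle gates is at most $2(8+3\xi(I+1))/\xi^2=O(1/\eps^2)$.
\end{proof}

\subsection{Optimality of the exponent}

The following is a simple instance of the known lower bounds for boosting and hardcore constructions \cite{Fre95,LTW11}. It applies to circuits that access $x$ only through their oracle gates, as the circuits of Theorem~\ref{thm:two} and the randomized circuits of Theorem~\ref{thm:mc} do.

\begin{proposition}\label{prop:lb}
For every $\eps\le1/14$ there are $\D,\F,g$ with the following property. Suppose that a partition with $k$ pieces is determined by coins and the values $f(x)$ of $q$ fixed members of $\F$. If it satisfies the hardness conclusion of Theorem~\ref{thm:two}, or is $(\F,\eps,\gamma)$-MC with $k\gamma\le1/4$, then $q=\Omega(1/\eps^2)$.
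\end{proposition}

\begin{proof}
Choose a rational $\rho\in[6\eps,7\eps]$ and a large $N$ with $(1+\rho)N/2$ an integer. Let $\D$ be uniform on the pairs $(y,z)\in\{\pm1\}\times\{\pm1\}^N$ with $y\sum_iz_i=\rho N$. Let $g=(1+y)/2$, and let $\F$ consist of the functions $(1+z_i)/2$. By averaging over $i$, under \emph{every} distribution on this domain some $f\in\F$ agrees with $g$ with probability at least $1/2+3\eps$.

Suppose $q\le1/(24\rho^2)$. Given $y$, any $q$ coordinates of $z$ converge to independent bits of bias $\rho y$ as $N\to\infty$. The divergence between the two laws of one such bit is at most $3\rho^2$. By Pinsker's inequality, for large $N$ the laws of the $q$ coordinates given $y=1$ and given $y=-1$ are within total variation distance $1/3$. Hence $\sum_P\eta_Pb_P\ge1/3$, and the pieces with $b_P\ge1/4$ have total mass at least $1/3$. If $k\gamma\le1/4$, one of them has mass at least $\gamma$. On such a piece either hypothesis gives a distribution with prediction advantage at most $8\eps/3$, using Lemma~\ref{lem:id} in the MC case. This is a contradiction.
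\end{proof}

\section{The Dense Model Theorem and Unbalanced Pieces}\label{sec:dmt}

We now ask that $\D_P^0$ and $\D_P^1$ be indistinguishable with error $\eps$ regardless of $b_P$. This notion, with two exceptional pieces, is essentially the $(\alpha,\beta)$-multicalibration of Gopalan, Reingold, Sharan, and Wieder \cite{GRSW22}. The split-and-merge scheme below follows \cite{MM02,GRSW22}. Our contribution is to perform each split with Theorem~\ref{thm:mc}, which makes the cost nearly quadratic.

\begin{theorem}\label{thm:rel}
For all $\D$, $\F$, $g:\X\to\{0,1\}$, $\eps$, and $\delta$, there is a randomized partition with $O(\log(1/\delta)/\eps)$ pieces and
\[
q=O\big(\log^9(1/\eps)\log^2(1/\delta)/\eps^2\big),\qquad t=\poly(n,1/\eps,\log(1/\delta)),
\]
that has the following properties.
\begin{enumerate}
\item Two pieces $E_0,E_1$, possibly empty, satisfy $\Pr[x\in E_0,\,g=1]+\Pr[x\in E_1,\,g=0]\le\delta$.
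\item For every other piece $P$, the distributions $\D_P^0$ and $\D_P^1$ are $(\F,\eps)$-indistinguishable.
\end{enumerate}
The partition can be made deterministic by multiplying the bound on $t$ by $\log(2|\F|)$.
\end{theorem}

\begin{proof}
Let $m_b(P)=\Pr[x\in P,\,g=b]$ and $w(P)=\sqrt{m_0(P)m_1(P)}$, and call $m_1(P)/m_0(P)$ the \emph{odds} of $P$. We keep a collection of \emph{active} pieces, initially $\{\X\}$, and repeat three operations for $\lceil\log(1/\delta)\rceil$ rounds.

\emph{Discard.} Move active pieces with odds below $\delta/2$ to $E_0$, and those with odds above $2/\delta$ to $E_1$. Over all rounds this contributes at most $\delta/2$ to the error in item~1.

\emph{Merge.} Merge active pieces whose odds lie in the same interval $[2^i,2^{i+1})$. This leaves $O(\log(1/\delta))$ active pieces and multiplies their total $w$ by at most $\sqrt2$.

\emph{Split.} Let $\zeta=1/256$. For each active $P$, apply Theorem~\ref{thm:mc} to the distribution $(\D_P^0+\D_P^1)/2$. Use error $\eps'=\eps\zeta/4$ and threshold $\gamma'=\zeta/k$, where $k=O(1/\eps')$ bounds the number of pieces. For a resulting subpiece $Q$, let $\alpha_Q$ and $\beta_Q$ be its masses under $\D_P^1$ and $\D_P^0$. Call $Q$ \emph{finished} if
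\[
(\alpha_Q+\beta_Q)/2\ge\gamma'\quad\text{and}\quad\alpha_Q/(\alpha_Q+\beta_Q)\in[\zeta,1-\zeta].
\]
In that case Lemma~\ref{lem:id} shows that $\D_Q^0$ and $\D_Q^1$ are $(\F,\eps/2)$-indistinguishable. The subpieces with $\alpha_Q/(\alpha_Q+\beta_Q)<\zeta$ form one new active piece, with total $\alpha$ at most $2\zeta$. The other unfinished subpieces form a second one, with total $\beta$ at most $4\zeta$. The two new values of $w$ sum to at most $(\sqrt{2\zeta}+\sqrt{4\zeta})\,w(P)\le w(P)/4$.

Each round at least halves the total $w$ of the active pieces, so at the end this total is at most $\delta/2$. Move each remaining active piece to $E_0$ or $E_1$ according to its majority label. Since $\min\{m_0,m_1\}\le w$, item~1 holds. Theorem~\ref{thm:mc} was used $O(\log^2(1/\delta))$ times, which gives the complexity bounds.

Finally, finished pieces have odds in $[\zeta\delta/2,\,2/(\zeta\delta)]$. Merge those whose odds lie in the same interval between consecutive powers of $1+\eps/2$. In a merged piece, the mixing weights given $g=0$ and given $g=1$ are within total variation distance $\eps/2$. So item~2 holds, and there are $O(\log(1/\delta)/\eps)$ pieces.
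\end{proof}

\begin{corollary}[IHCL++ and DMT++ without loss from the balance]
The following hold with the complexity bounds of Theorem~\ref{thm:rel}.
\begin{enumerate}
\item In that theorem, each piece $P\notin\{E_0,E_1\}$ contains a distribution that is $2b_P$-dense in $\D|_P$ and on which $g$ is $(\F,1/2-\eps/2)$-hard.
\item For distributions $\mathcal S,\mathcal V$ with disjoint supports, there is a partition with $\mathcal S(E_0)+\mathcal V(E_1)\le2\delta$ such that $\mathcal S|_P$ and $\mathcal V|_P$ are $(\F,\eps)$-indistinguishable for every other piece $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item~1 follows from Lemma~\ref{lem:id}. For item~2, as in \cite{CDV24}, take $\D=(\mathcal S+\mathcal V)/2$ and let $g$ indicate the support of $\mathcal S$.
\end{proof}

\section{Conclusions \& Future Work}\label{sec:con}

Measured in oracle gates, multicalibration costs the same as multiaccuracy up to logarithmic factors. Three questions remain.

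\smallskip\noindent
\textbf{Determinism.} We do not know whether Theorem~\ref{thm:mc} holds deterministically with $t$ independent of $|\F|$. The fractional weights in Step~3 are the obstacle.

\smallskip\noindent
\textbf{Logarithmic factors.} We have not optimized them, and we do not know whether Theorem~\ref{thm:mc} needs any power of $\log(1/\eps)$.

\smallskip\noindent
\textbf{Learning.} Our construction examines many distinguishers that it later discards. It is open whether a comparably small partition can be found with $\tilde O(1/\eps^2)$ calls to a weak agnostic learner.

\appendix
\section{From Randomized to Deterministic Partitions}\label{app}

We replace the coins by a hash of the input and treat points of large mass separately. Such points are also the obstacle in the derandomization of Noarov and Roth \cite{NR26} for the learning setting.

Let $k=O(1/\eps)$ be the number of pieces and put $\beta=\eps\gamma$. Let $d$ be the least positive even integer with $2^d>k(|\F^\pm|+1)$. Call $x$ \emph{heavy} if $\D(x)>\beta^2/(4d)$, and \emph{light} otherwise. There are at most $4d/\beta^2$ heavy points. By table lookup, place each in the piece whose index is $g(x)$ rounded down to $\eps\Z$. Their contribution to the left side of \eqref{eq:add} is at most $\eps$ times the mass that they add to the piece.

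If the light points have positive mass, apply the randomized construction to $\D$ conditioned on them. Let $\ell$ be the larger of $n$ and the number of coins. On input $x$, take the coins from the value at $x$ of a random polynomial of degree less than $d$ over the field with $2^\ell$ elements. The assignments of any $d$ distinct points are then independent, with the correct probabilities.

For a piece $P$ and a function $a:\X\to[-1,1]$, let
\[
Z=\sum_{x\text{ light}}\D(x)\,a(x)\,\big(\one[x\in P]-\mu_P(x)\big).
\]
The $d$th moment of $Z$ over the choice of polynomial is the same as under full independence. By symmetrization and Khintchine's inequality, it is at most
\[
\Big(d\sum_{x\text{ light}}\D(x)^2\Big)^{d/2}\le(\beta/2)^d .
\]
Thus $\Pr[|Z|>\beta]\le2^{-d}$. For the piece with index $v$, consider $a=1$ and $a=f\cdot(g-v)$ for each $f\in\F^\pm$. By a union bound, some polynomial makes all these deviations at most $\beta$. Fix that polynomial. Including the heavy points, every piece then satisfies
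\[
|\E[\one_Pf\,(g-v)]|\le3\eps(\eta_P+\beta)+\eps\gamma+\beta\le3\eps\eta_P+4\eps\gamma\qquad\text{for all }f\in\F^\pm .
\]

No oracle gates were added. The hash has size $O(d\ell^2)$ and the table has size $O((n+\log k)\,d/\beta^2)$, with $d=O(\log(2|\F|/\eps))$. This proves the deterministic part of Theorem~\ref{thm:mc}. The table is unnecessary when $\D$ has min-entropy at least $\log(4d/\beta^2)$. In that case, for $\F$ the circuits of size $s\ge n$, the partition is computed by an ordinary circuit of size $O(qs+\ell^2s\log s)+q\cdot\poly(1/\eps)$.

\end{document}
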